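\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The distance function need not minimize a lower semicontinuous line energy in a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ignat and Merlet conjectured that in a convex planar domain every lower semicontinuous line energy is minimized by the viscosity solution of the eikonal equation. We show that this fails in every convex polygon and in every smooth convex domain except the disc. It also fails for some increasing convex costs arbitrarily close to the cubic cost of Aviles and Giga.
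\end{abstract}

\section{Introduction}

Line energies go back to the work of Aviles and Giga on singular perturbations of the eikonal equation. They model folds in thin film blisters and walls in micromagnetics~\cite{OG,JK,IM}. The eikonal equation has many Lipschitz solutions with the same boundary values, and the role of the energy is to select one of them. The precise setting is as follows.

\begin{definition}
Let $\Omega\subset\mathbb R^2$ be a bounded open set. Denote by $S(\Omega)$ the set of Lipschitz functions $\varphi$ such that $|\nabla\varphi|=1$ almost everywhere and $\nabla\varphi\in BV(\Omega)$. Let $J_\varphi$ be the jump set of $\nabla\varphi$, and let $\nabla\varphi^\pm$ be the traces on it. The \emph{line energy} with a continuous \emph{cost function} $f\colon[0,2]\to[0,\infty)$ is
\[
\mathcal I_f(\varphi)=\int_{J_\varphi}f\big(|\nabla\varphi^+-\nabla\varphi^-|\big)\,d\mathcal H^1 .
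\]
It is \emph{lower semicontinuous} if $\mathcal I_f(\varphi)\leq\liminf\mathcal I_f(\varphi_j)$ whenever $\varphi_j,\varphi\in S(\Omega)$ and $\nabla\varphi_j\to\nabla\varphi$ in $L^1$. Equivalently, $\mathcal I_f$ agrees on $S(\Omega)$ with its $L^1$-relaxation.
\end{definition}

One minimizes $\mathcal I_f$ under the condition $\varphi=0$ on $\partial\Omega$. The natural candidate is the viscosity solution $\varphi_0=\dist(\cdot,\partial\Omega)$, which was proposed by Ortiz and Gioia~\cite{OG}. If $\Omega$ is convex, then $\varphi_0$ is concave and belongs to $S(\Omega)$.

Aviles and Giga~\cite{AG96} showed that $\varphi_0$ minimizes the total variation of the Hessian in convex domains, and that convexity cannot be dropped. For the cubic cost, $\varphi_0$ is known to be optimal in an ellipse and in a stadium, see~\cite{JK,Mar}. In convex domains the following negative result is known.

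\begin{theorem}[Ambrosio--De Lellis--Mantegazza~\cite{ADM}, Bochard--Monteil~\cite{BM}]\label{th:known}
Let $f(t)=t^p$ with $p>3$ or $0<p<1$. Then there is a convex domain in which $\varphi_0$ does not minimize $\mathcal I_f$.
\end{theorem}

In both ranges of $p$ the competitor is a microstructure along a straight jump, so $\mathcal I_f$ is not lower semicontinuous. Ignat and Merlet~\cite{IM} expected this to be the only obstruction; we quote their conjecture after~\cite[Conjecture~2]{BM}.

\begin{conjecture}
If $\mathcal I_f$ is lower semicontinuous and $\Omega$ is convex, then $\varphi_0$ is a global minimizer of $\mathcal I_f$.
\end{conjecture}

The purpose of this paper is to disprove it. The next statement summarizes Theorems~\ref{th:domains} and~\ref{th:cubic}.

\begin{theorem}\label{th:main}
The conjecture is false in every convex polygon and in every smooth convex domain other than a disc. In a suitable trapezoid it is false for a real-analytic, strictly increasing and strictly convex cost $f$ with $f(t)/t^3$ uniformly as close to $1$ as we wish.
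\end{theorem}

The disc is a true exception, since there $\varphi_0$ has zero energy. Our competitors coincide with $\varphi_0$ near $\partial\Omega$, so it does not matter whether the normal derivative is prescribed as well.

The guiding idea is taken from the work of Cherkashin and Petrov~\cite{CP} on the Gilbert--Steiner problem. Following Schoenberg~\cite{Sch}, they consider costs which are Hilbert space norms of increments of exponential functions, and they test minimality at a junction. We do the same with the exponentials replaced by trigonometric entropies of the eikonal equation. The Hilbert structure makes the energy lower semicontinuous for every choice of the spectrum. This leaves us free to insert one high frequency which destabilizes $\varphi_0$.

\section{Preliminaries}

We write $\xi_\theta=(\cos\theta,\sin\theta)$. A jump between the gradients $\xi_{\theta+\beta}$ and $\xi_{\theta-\beta}$ is said to have \emph{half-angle} $\beta$. It runs along the direction $\xi_\theta$, and its cost per unit length is
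\[
F(\beta):=f(2\sin\beta),\qquad 0\leq\beta\leq\pi .
\]
We refer to both $f$ and $F$ as the cost. A function $\varphi_0\in S(\Omega)$ is \emph{improvable in} an open set $V\subset\Omega$ if some $\varphi\in S(\Omega)$ equals $\varphi_0$ outside a compact subset of $V$ and has strictly smaller energy.

For an integer $n\geq2$ put
\begin{equation}\label{en}
e_n(\beta):=\int_0^\beta\sin ns\,\sin s\,ds=\frac{\sin n\beta\cos\beta-n\cos n\beta\sin\beta}{n^2-1}.
\end{equation}
Then $e_2(\beta)=\frac23\sin^3\beta$, $e_n(\pi-\beta)=(-1)^ne_n(\beta)$ and $|e_n|\leq1/(n-1)$. The zeros of $e_n$ in $(0,\pi)$ are simple, because $e_n(\beta)$ and $\sin n\beta$ do not vanish there simultaneously. The values $e_n(j\pi/n)$, $0<j<n$, alternate in sign. Hence every subinterval of $(0,\pi)$ contains a zero of $e_n$ once $n$ is large.

\begin{definition}
Let $\lambda_2,\lambda_3,\ldots$ be non-negative numbers, only finitely many of them non-zero. A cost of the form
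\[
F(\beta)=\Big(\sum_{n\geq2}\lambda_n\,e_n(\beta)^2\Big)^{1/2}
\]
is called \emph{admissible}.
\end{definition}

\begin{proposition}\label{lsc}
If the cost is admissible, then $\mathcal I_f$ is lower semicontinuous.
\end{proposition}

\begin{proof}
For $n\geq2$ the $\mathbb C^2$-valued function $e^{in\theta}\xi_\theta$ has zero mean. So there is a smooth map $\Phi_n\colon\mathbb R^2\to\mathbb C^2$ with
\[
\frac{d}{d\theta}\Phi_n(\xi_\theta)=e^{in\theta}\xi_\theta .
\]
For $\varphi\in S(\Omega)$ we compute $\dv\Phi_n(\nabla\varphi)$ by the chain rule in $BV$~\cite[Theorem~3.96]{AFP}.

Let $M$ be the diffuse part of $D^2\varphi$, and write the approximate limit of $\nabla\varphi$ as $\xi_\theta$. The measure $M$ is symmetric, and $M\xi_\theta=0$ because $|\nabla\varphi|=1$. Thus $M=\tau\otimes\tau\,\mu$ with $\tau=\xi_{\theta+\pi/2}$ and a scalar measure $\mu$. The diffuse part of $\dv\Phi_n(\nabla\varphi)$ is therefore $e^{in\theta}\langle\xi_\theta,\tau\rangle\mu=0$.

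At a jump with traces $\xi_{\theta\pm\beta}$ the normal is $\pm\xi_{\theta+\pi/2}$, and
\[
\big(\Phi_n(\xi_{\theta+\beta})-\Phi_n(\xi_{\theta-\beta})\big)\cdot\xi_{\theta+\pi/2}
=\int_{-\beta}^{\beta}e^{in(\theta+s)}\sin s\,ds=2ie^{in\theta}e_n(\beta).
\]
Hence $\mathcal I_f(\varphi)$ is the total variation of the measure
\[
\Big(\tfrac12\sqrt{\lambda_n}\,\dv\Phi_n(\nabla\varphi)\Big)_{n\geq2},
\]
which takes values in a finite-dimensional subspace of $\ell^2$. If $\nabla\varphi_j\to\nabla\varphi$ in $L^1$, these measures converge as distributions. Total variation is lower semicontinuous under such convergence.
\end{proof}

\begin{remark}
The maps $\Phi_n$ are entropies in the sense of DeSimone, Kohn, M\"uller and Otto~\cite{DKMO}. The case $n=2$ is the classical argument for the cubic cost~\cite{JK,AG99,ADM}, and the general method of producing lower semicontinuous energies from entropies is due to Ignat and Merlet~\cite{IM}. What we gain from the Hilbert norm is an explicit formula for the cost.
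\end{remark}

\begin{lemma}\label{Q}
We have $e_n(\beta)^2=n^2X^3Q_n(X)$, where $X=\sin^2\beta$ and $Q_n$ is a polynomial. On $[0,1]$ it satisfies
\[
0\leq Q_n\leq1,\qquad|XQ_n'|\leq4,\qquad|X^2Q_n''|\leq24 .
\]
\end{lemma}

\begin{proof}
Since $|\sin ns|\leq n\sin s$, for $\beta\leq\pi/2$ we have $|e_n(\beta)|\leq n\beta\sin^2\beta\leq2n\sin^3\beta$. By symmetry the bound $|e_n(\beta)|\leq 2n\sin^3\beta$ holds on all of $[0,\pi]$. The function $g=e_n^2/n^2$ is an even $\pi$-periodic trigonometric polynomial. So it is a polynomial in $X$, and by the bound it is divisible by $X^3$. From~\eqref{en} we get
\[
\frac{d(e_n^2)}{dX}=\frac{\sin^2n\beta-\frac n2\sin2n\beta\tan\beta}{n^2-1},\qquad
\frac{d^2(e_n^2)}{dX^2}=\frac{n\,e_n(2\beta)}{2\cos^2\beta\,\sin2\beta}.
\]
Thus $|g''|\leq4X$, and by integration $|g'|\leq2X^2$ and $0\leq g\leq\frac23X^3$. It remains to differentiate $Q_n=g/X^3$.
\end{proof}

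In particular, every admissible cost is $O(\beta^3)$ as $\beta\to0$. The next two lemmas exploit this. A very weak jump is almost free, but it can carry a perturbation to a strong jump, where the effect is of lower order in the amplitude. We begin with a junction.

\begin{lemma}\label{junction}
Let $\varphi_0=\min(\ell_0,\ldots,\ell_m)$, $m\geq2$, where the $\ell_j$ are linear functions with distinct unit gradients. Let $\nabla\ell_0=\xi_0$, and let $\nabla\ell_1=\xi_{2\beta_1}$ and $\nabla\ell_2=\xi_{-2\beta_2}$ be its two neighbours on the circle, with $\beta_1,\beta_2>0$ and $\beta_1+\beta_2<\pi$. Assume that $F$ is differentiable at $\beta_1$ and $\beta_2$, and that $F(\beta)=o(\beta^2)$ as $\beta\to0$. Then $\varphi_0$ is improvable in every neighbourhood of the origin in each of the following cases:
\begin{itemize}
\item[(i)] $\displaystyle\frac{F'(\beta_1)}{2\sin\beta_1}+\frac{F'(\beta_2)}{2\sin\beta_2}+L\max F<0$, where $L$ is a constant depending only on $\ell_0,\ldots,\ell_m$;
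\item[(ii)] $m=2$ and $T(F)<0$, where
\[
T(F):=F'(\beta_1)\sin\beta_2+F(\beta_1)\cos\beta_2+F'(\beta_2)\sin\beta_1+F(\beta_2)\cos\beta_1-F(\beta_1+\beta_2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For small $r>0$ put
\[
\psi_r(x)=x_1\cos r+|x_2|\sin r-1,\qquad\varphi_r=\min(\varphi_0,\psi_r).
\]
The function $\varphi_r$ is piecewise affine with unit gradient. It differs from $\varphi_0$ on the convex set $U_r=W_r\cap K_r$, where
\[
W_r=\{\psi_r<\ell_0\},\qquad K_r=\bigcap_{j\geq1}\{\psi_r<\ell_j\}.
\]
We compute the limit $\Delta$ of the energy difference between $\varphi_r$ and $\varphi_0$ as $r\to0$.

The face $\{\varphi_0=\ell_0\}$ is bounded by the rays $R_j=-\mathbb R_+u_j$, $j=1,2$, where $u_1=\xi_{\beta_1}$ and $u_2=\xi_{-\beta_2}$. The set $W_r$ is a wedge of opening $r$ with apex $A_0=(-1/(1-\cos r),0)$. Its boundary meets $R_j$ at the point $A_j=-s_ju_j$, where
\[
s_j=\frac1{\cos\beta_j-\cos(\beta_j+r)}=\frac{1+o(1)}{r\sin\beta_j}.
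\]
The half-planes defining $K_r$ converge to those defining the unbounded convex polygon
\[
K=\bigcap_{j\geq1}\{\ell_0-1<\ell_j\}.
\]
The two unbounded sides of $K$ are the rays $B_j+R_j$ for some points $B_1,B_2$.

Fix a disc $D$ centred at the origin which contains all vertices of $K$, and which is so large that outside $D$ these two rays avoid the $x_1$-axis. Let $C_j$ be the point where $B_j+R_j$ meets $\partial D$. For small $r$ we have $D\subset W_r$. Outside $D$ the boundary of $U_r$ then consists of four segments $A_0A_j$ and $A_jC_j^r$, where $C_j^r\to C_j$. In particular, $U_r$ is bounded. There are three contributions to $\Delta$.

First, $\varphi_r$ has weak jumps on $A_0A_1$, on $A_0A_2$ and on the part of the $x_1$-axis in $U_r$. Their half-angles are at most $r$ and their lengths are $O(r^{-2})$. So their energy tends to $0$.

Second, the jump of $\varphi_0$ on $[A_j,0]$ disappears and a jump on $A_jC_j^r$ appears. The old one has length $s_j$ and half-angle $\beta_j$. The new one has half-angle $\beta_j+r/2$, and its direction makes the angle $r/2$ with $u_j$. Hence its length is $s_j\cos(r/2)+\langle C_j,u_j\rangle+o(1)$. The resulting change of energy tends to
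\[
\frac{F'(\beta_j)}{2\sin\beta_j}+F(\beta_j)\langle C_j,u_j\rangle .
\]

Third, in $D$ the sides of $U_r$ and the half-angles on them converge to those of $K$. The segments $C_jB_j$ contribute $F(\beta_j)\langle B_j-C_j,u_j\rangle$. The bounded sides of $K$ contribute the energy $E_+$ which $\min(\varphi_0,\ell_0-1)$ has on them. The jump rays of $\varphi_0$ other than $R_1,R_2$ are erased inside $K$, and this saves some energy $E_-$.

Altogether,
\begin{equation}\label{Delta}
\Delta=\sum_{j=1,2}\Big(\frac{F'(\beta_j)}{2\sin\beta_j}+F(\beta_j)\langle B_j,u_j\rangle\Big)+E_+-E_- .
\end{equation}
The terms without derivatives add up to at most $L\max F$, where $L$ depends only on $K$. So $\Delta<0$ in case (i).

If $m=2$, then $K$ has the single vertex
\[
B_1=B_2=s\,\xi_{\beta_1-\beta_2},\qquad s=\frac1{2\sin\beta_1\sin\beta_2},
\]
which lies on the third jump ray of $\varphi_0$. Thus $E_+=0$ and $E_-=sF(\beta_1+\beta_2)$, and~\eqref{Delta} becomes $\Delta=s\,T(F)$. So $\Delta<0$ in case (ii).

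In either case fix $r$ for which the energy difference is negative. The function $\varepsilon\varphi_r(x/\varepsilon)$ differs from $\varphi_0$ only on $\varepsilon U_r$, and the energy difference is multiplied by $\varepsilon$.
\end{proof}

The second lemma concerns a smooth jump curve whose half-angle varies.

\begin{lemma}\label{corner}
Suppose that near a point $O$ we have $\varphi_0=\min(u,v)$, where $u,v$ are smooth solutions of the eikonal equation with $\nabla u\ne\nabla v$. Let $\Gamma(y)$ be the curve $\{u=v\}$, parametrized by arc length with $\Gamma(0)=O$. Let $\beta(y)\in(0,\pi)$ be the angle between $\Gamma'(y)$ and $\nabla u$. Assume that $b:=\beta'(0)>0$ and that $\beta_0:=\beta(0)$ is a zero of $e_n$. Then $\varphi_0$ is improvable near $O$ for the cost $F=|e_n|$.
\end{lemma}

\begin{proof}
Choose coordinates with $O=0$ and $\nabla u(0)=\xi_0$, and subtract a constant so that $u(0)=0$. The $x_1$-axis is a characteristic of $u$, so $u=x_1+O(x_2^2)$. Also $\partial_1(u-v)>0$ near $O$. The gradients of $u$ and $v$ are mirror images with respect to $\Gamma'$, so $\beta(y)$ is the half-angle of the jump.

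Fix a non-negative $\chi\in C_c^\infty(-1,1)$ with
\begin{equation}\label{chi}
\chi(0)>0,\qquad|\chi'(s)|\leq2b\,|s|\sin\beta_0 .
\end{equation}
For small $r>0$ let $u_r$ be the solution of the eikonal equation which is close to $u$ in $C^1$ and has the Cauchy data
\[
u_r(\Gamma(y))=u(\Gamma(y))-r^2\chi(y/r).
\]
These data are bounded in $C^2$ uniformly in $r$, and $\Gamma$ is transversal to $\nabla u$. By the method of characteristics, $u_r$ exists in a neighbourhood of $O$ independent of $r$ and is uniformly bounded in $C^2$ there. We work in a small disc of fixed radius $2\rho$ about $O$.

The functions $u_r$ and $u$ coincide outside a strip $\Pi=\{|x_2|\leq Cr\}$. In $\Pi$ both gradients equal $\xi_0+O(r)$. The difference $u-u_r$ is constant along the integral curves of $\nabla u+\nabla u_r$, and these curves cross $\Gamma$. Hence $0\leq u-u_r\leq r^2\max\chi$. In particular, both functions equal $x_1+O(r^2)$ in $\Pi$.

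We first pass from $u$ to $u_r$ by weak jumps. For a constant $\Lambda$ put
\[
\psi=x_1-(x_1+\rho)(1-\cos\Lambda r)+|x_2|\sin\Lambda r,\qquad w=\min\big(u,\max(u_r,\psi)\big).
\]
Then $|\nabla\psi|=1$ and $u_r\leq w\leq u$. Fix $\Lambda$ large and let $r$ be small. In $\Pi$ we have $\psi>u$ for $x_1\leq-3\rho/2$, and $\psi<u_r$ for $x_1\geq-\rho/2$. So $w=u$ in the first region and $w=u_r$ in the second.

The jump set of $\nabla w$ lies in $\Pi$, on the $x_1$-axis and on the curves $\{\psi=u\}$ and $\{\psi=u_r\}$. On either side of the axis, the functions $\psi-u$ and $\psi-u_r$ have $x_2$-derivative of modulus at least $\Lambda r/2$ and $x_1$-derivative $O(r^2)$. So these curves are Lipschitz graphs over the axis and have bounded length. The half-angles on them are $O(r)$. Hence $w$ has energy $O(r^3)$.

Now put $\varphi=\min(w,v)$. In $\Pi$ we have $\varphi=w$ for $x_1\leq-\rho/2$ and $\varphi=v$ for $x_1\geq\rho/2$. Thus $\varphi=\varphi_0$ near the boundary of our disc. Apart from the weak jumps, the only change is that the arc $|y|\leq r$ of $\Gamma$ is replaced by an arc of the curve $\{u_r=v\}$. The new arc is a normal graph over the old one, with height $O(r^2)$ and slope $O(r)$.

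At $\Gamma(y)$ the tangential derivative of $u_r$ is $\cos\beta(y)-r\chi'(y/r)$. So the angle between $\Gamma'$ and $\nabla u_r$ is $\beta(y)+r\chi'(y/r)/\sin\beta_0+O(r^2)$. By the uniform $C^2$ bound, the half-angle on the new arc equals
\[
\beta_0+by+\frac{r\chi'(y/r)}{2\sin\beta_0}+O(r^2),
\]
while on the old arc it is $\beta_0+by+O(r^2)$. Near $\beta_0$ we have $F(\beta)=c|\beta-\beta_0|+O(|\beta-\beta_0|^2)$ with $c=|e_n'(\beta_0)|>0$. Using~\eqref{chi} to remove the absolute values, we obtain
\begin{align*}
\mathcal I_f(\varphi)-\mathcal I_f(\varphi_0)
&=c\int_{-r}^r\Big(\Big|by+\frac{r\chi'(y/r)}{2\sin\beta_0}\Big|-|by|\Big)\,dy+O(r^3)\\
&=\frac{c\,r}{2\sin\beta_0}\int_{-r}^r\sgn(y)\,\chi'(y/r)\,dy+O(r^3)
=-\frac{c\,\chi(0)}{\sin\beta_0}\,r^2+O(r^3).
\end{align*}
This is negative for small $r$.
\end{proof}

The last lemma collects standard facts on the distance function in the form we need.

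\begin{lemma}\label{ridge}
Let $\Omega$ be a bounded convex domain with $C^\infty$ boundary which is not a disc. Then near some point of $\Omega$ the function $\varphi_0=\dist(\cdot,\partial\Omega)$ has the form $\min(u,v)$ described in Lemma~\ref{corner}, with $\beta'>0$ along $\Gamma$.
\end{lemma}

\begin{proof}
Let $\gamma(s)$ be the boundary curve, $N(s)$ its inner normal and $\kappa(s)\geq0$ its curvature. Let $d(s)$ be the radius of the largest disc in $\Omega$ touching the boundary at $\gamma(s)$, and let $Z(s)=\gamma(s)+d(s)N(s)$ be its centre. The function $d$ is continuous (see, for instance,~\cite{LN}), and $\kappa d\leq1$. If $\kappa(s)d(s)<1$, then $Z(s)$ has another nearest boundary point.

If $\kappa(s)d(s)=1$, then the osculating disc lies in $\Omega$, which forces $\kappa'(s)=0$. So $Z(s)$ is a critical value of the evolute $\gamma+N/\kappa$, and such points form a set of zero length. At a point with three nearest boundary points the superdifferential of the concave function $\varphi_0$ has non-empty interior. There are only countably many such points.

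Since $\kappa$ is not constant, there is an interval $I$ on which $\kappa>0$ and $\kappa'\neq0$. The connected set $Z(I)$ is not a single point, as $\gamma(I)$ is not a circular arc. So it has positive length, and it contains a point outside both exceptional sets. This point has exactly two nearest boundary points. At both of them $\kappa d<1$, and at one of them $\kappa>0$.

Near this point $\varphi_0=\min(u,v)$, where $u$ and $v$ are the distances to two short boundary arcs. They are smooth, and
\[
D^2u=-a_1\,\nabla^\perp u\otimes\nabla^\perp u,\qquad D^2v=-a_2\,\nabla^\perp v\otimes\nabla^\perp v,
\]
with $a_1,a_2\geq0$ and $a_1+a_2>0$. On $\Gamma$ we have $\nabla u+\nabla v=2\cos\beta\,\Gamma'$, and this vector is orthogonal to $\Gamma''$. Differentiating $(u+v)(\Gamma(y))$ twice gives $2\beta'=(a_1+a_2)\sin\beta>0$.
\end{proof}

\section{Main results}

\begin{theorem}\label{th:domains}
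Let $\Omega$ be a convex polygon, or a bounded convex domain with $C^\infty$ boundary other than a disc. Then there is a polynomial $P$, positive on $[0,4]$, such that for the cost
\[
f(t)=t^3\sqrt{P(t^2)}
\]
the energy $\mathcal I_f$ is lower semicontinuous and $\varphi_0=\dist(\cdot,\partial\Omega)$ is improvable in $\Omega$.
\end{theorem}

\begin{proof}
We first find $n$ such that $\varphi_0$ is improvable for the cost $F=|e_n|$.

Suppose that the boundary is smooth. By Lemma~\ref{ridge} the half-angle takes all values from some interval along $\Gamma$. For large $n$ this interval contains a zero of $e_n$, and Lemma~\ref{corner} applies.

Suppose now that $\Omega$ is a polygon. Move its sides inward with unit speed until one of them shrinks to a point $O$ for the first time. Near $O$, after a rigid motion and the subtraction of a constant, $\varphi_0$ has the form considered in Lemma~\ref{junction}, with $\ell_0$ corresponding to the vanishing side. Here $2\beta_1$ and $2\beta_2$ are the exterior angles at the ends of this side, so $\beta_1,\beta_2\in(0,\pi/2)$.

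By Dirichlet's theorem on simultaneous approximation, there is a sequence $n\to\infty$ along which $(n-1)\beta_j\to0$ modulo $2\pi$ for $j=1,2$. Along this sequence~\eqref{en} gives
\[
n\,e_n(\beta_j)\to-\sin\beta_j\cos\beta_j<0,\qquad e_n'(\beta_j)\to\sin^2\beta_j .
\]
So for large $n$ the cost $F=|e_n|$ is differentiable at $\beta_j$, and $F'(\beta_j)\to-\sin^2\beta_j$. At the same time $\max F\to0$. Hence condition (i) of Lemma~\ref{junction} holds for some $n$.

In both cases fix an improving competitor. Its jumps differ from those of $\varphi_0$ along curves of finite total length. So it remains an improvement for the cost
\[
F_\eta=\sqrt{e_n^2+\eta\,e_2^2}
\]
if $\eta>0$ is small. This cost is admissible, so the energy is lower semicontinuous by Proposition~\ref{lsc}. By Lemma~\ref{Q} it has the required form, with $64P(t^2)=n^2Q_n(t^2/4)+4\eta/9$.
\end{proof}

The costs just constructed need not be monotone. The next theorem shows that monotonicity and convexity do not save the conjecture.

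\begin{theorem}\label{th:cubic}
For every $\varepsilon>0$ there are an isosceles trapezoid $\Omega$ and a real-analytic cost $f$ with the following properties.
\begin{itemize}
\item[(i)] On $(0,2]$ the ratios $f(t)/t^3$, $f'(t)/(3t^2)$ and $f''(t)/(6t)$ differ from $1$ by at most $\varepsilon$.
\item[(ii)] The energy $\mathcal I_f$ is lower semicontinuous.
\item[(iii)] The function $\dist(\cdot,\partial\Omega)$ is improvable in every neighbourhood of some point of $\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the costs
\[
f(t)=t^3\sqrt{1+\eta\,Q_n(t^2/4)},\qquad\text{that is,}\qquad F^2=144\,e_2^2+64\,\eta\,n^{-2}e_n^2 .
\]
They are admissible, so (ii) holds. The bounds of Lemma~\ref{Q} do not depend on $n$. Hence we can fix $\eta>0$ so that (i) holds for all $n$.

As $n\to\infty$, the functions $n^2e_n(x/n)$ converge locally uniformly to $\sin x-x\cos x$. The limit changes sign at the first positive root $x_0$ of the equation $\tan x=x$. So $e_n$ has a zero $\beta=\beta(n)$ with $n\beta\to x_0$. At this point $e_n^2$ has a double zero, and therefore
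\[
F(\beta)=8\sin^3\beta,\qquad F'(\beta)=24\sin^2\beta\cos\beta .
\]
On the other hand, $\sin2x_0-2x_0\cos2x_0=2x_0^3/(1+x_0^2)$, which gives
\[
q_n:=Q_n(\sin^22\beta)=\frac{e_n(2\beta)^2}{n^2\sin^62\beta}\longrightarrow\frac1{16(1+x_0^2)^2}>0 .
\]
For $\beta_1=\beta_2=\beta$ the quantity from Lemma~\ref{junction} equals
\[
T(F)=64\sin^3\beta\cos\beta\,\Big(1-\cos^2\beta\,\sqrt{1+\eta q_n}\Big).
\]
Since $\cos\beta\to1$, it is negative for large $n$. Fix such an $n$.

Take an isosceles triangle with base angles $2\beta$, and cut off a small piece at its apex by a line parallel to the base. The exterior angles at the short side of the resulting trapezoid equal $2\beta$. If the piece is small enough, some point of the trapezoid is equidistant from the short side and the two legs and is farther from the base. Lemma~\ref{junction}(ii) at this point gives (iii).
\end{proof}

\section{Examples}

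We begin with the simplest explicit counterexample. Let $\Omega$ be a rectangle which is not a square. Its distance function is the Landau state of micromagnetics. It has two triple junctions, each with $\beta_1=\beta_2=\pi/4$. Take
\[
F(\beta)=|e_5(\beta)|=\tfrac13\sin^3\beta\,\big|\cos\beta\,(8\cos^2\beta-3)\big|,
\]
so that $f(t)$ is a constant multiple of $t^3\,|5-2t^2|\sqrt{4-t^2}$. Then $F(\pi/4)=1/12$, $F'(\pi/4)=-1/2$ and $F(\pi/2)=0$. Hence $T(F)=-5\sqrt2/12<0$, and the Landau state is improvable near each junction.

In the other direction, Lemma~\ref{junction} gives a necessary condition. If a differentiable cost with $F(\beta)=o(\beta^2)$ satisfies the conclusion of the conjecture in all convex polygons, then $T(F)\geq0$ whenever $\beta_1,\beta_2>0$ and $\beta_1+\beta_2<\pi$. Indeed, any three distinct unit vectors are the normals at a triple junction of some convex polygon. This inequality follows from a second condition of Schoenberg type, which differs from admissibility.

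\begin{proposition}\label{powers}
Suppose that
\begin{equation}\label{screw}
F(\beta)\sin\beta=\sum_{k\geq2}\mu_k\big(k^2\sin^2\beta-\sin^2k\beta\big),\qquad\mu_k\geq0,\qquad\sum k^2\mu_k<\infty .
\end{equation}
Then $T(F)\geq0$. In particular, this holds for $f(t)=t^p$ with $1<p\leq3$.
\end{proposition}

\begin{proof}
The series may be differentiated termwise on $(0,\pi)$, and $T$ is linear. So it suffices to treat $F_k=k^2\sin\beta-\sin^2k\beta/\sin\beta$. Put $\beta_3=\beta_1+\beta_2$, $\sigma_j=\sin\beta_j$ and $U_j=\sin k\beta_j/\sigma_j$. Using $\sigma_3\sin(\beta_1-\beta_2)=\sigma_1^2-\sigma_2^2$, we find
\[
\sigma_3T(F_k)=k^2\sigma_3^2-2k\sigma_3(\sigma_2U_1\cos k\beta_1+\sigma_1U_2\cos k\beta_2)-(U_1^2-U_2^2)(\sigma_1^2-\sigma_2^2)+\sin^2k\beta_3 .
\]
Substituting $\sin^2k\beta_3=\sigma_1^2U_1^2+\sigma_2^2U_2^2+2\sigma_1\sigma_2U_1U_2\cos k\beta_3$ turns this into
\[
\sigma_3T(F_k)=\big|k\sigma_3-\sigma_2U_1e^{ik\beta_1}-\sigma_1U_2e^{-ik\beta_2}\big|^2\geq0 .
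\]

For a power cost put $a=(p+1)/2\in(1,2]$. The classical Fourier expansion of $|\sin\beta|^{2a}$ has the coefficient
\[
c_k=\frac{2\,(-1)^k\,\Gamma(2a+1)}{4^a\,\Gamma(a+k+1)\,\Gamma(a-k+1)}
\]
at $\cos2k\beta$, $k\geq1$. We have $c_k\geq0$ for $k\geq2$, and $c_k=O(k^{-2a-1})$. The function and its second derivative vanish at $0$. So $|\sin\beta|^{2a}=-2\sum_{k\geq1}c_k\sin^2k\beta$ and $\sum_{k\geq1}k^2c_k=0$. Eliminating $c_1$ gives~\eqref{screw}.
\end{proof}

Thus the cubic cost passes the junction test, but Theorem~\ref{th:cubic} shows that arbitrarily small admissible perturbations of it do not.

\section{Open questions}

Our counterexamples do not include power costs, and by Proposition~\ref{powers} the test at a triple junction cannot produce one with $1<p\leq3$. Does the distance function minimize $\mathcal I_f$ in every convex domain when $f(t)=t^p$ and $1<p<3$? More generally, is the conjecture true for the lower semicontinuous energies which also satisfy~\eqref{screw}?

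Theorem~\ref{th:domains} says nothing about some convex domains of intermediate regularity, for example the convex hull of a disc and a point. It would be good to list all convex domains in which the distance function minimizes every admissible energy.

Finally, one may ask whether the instability of Theorem~\ref{th:cubic} is visible before the sharp-interface limit is taken. Consider the functionals $\int\varepsilon|D^2\varphi|^2+\varepsilon^{-1}W(|\nabla\varphi|)$ with $W(s)$ close to $(1-s^2)^2$. Can their minimizers in a convex domain converge to something other than the distance function?

\end{document}
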